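# Superfluid-supersolid transition of elongated dipolar condensates at finite temperatures beyond the local density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how temperature moves the superfluid-supersolid boundary of a dipolar condensate in an infinite tube, including the two critical points where the onset of modulation changes from continuous to discontinuous. Thermal rotons are treated nonperturbatively, to leading order for many atoms per lattice period. The free energy has no singularity, but the most probable density contrast retains a sharp phase diagram. This contrast jumps if and only if the energy of a superfluid-supersolid interface exceeds $\eta k_BT$, with a universal constant $0.46<\eta<0.49$. Both critical points therefore move into the first-order regions as $T^{1/2}$, while the continuous onset moves into the supersolid region as $T^{2/3}$. Both shifts asymptotically dominate those of the local density approximation, and the second has the opposite sign.

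## I. Introduction

A supersolid is a superfluid whose density is spontaneously modulated in space [1]. Such states have been prepared in condensates of magnetic atoms [2], where quantum fluctuations prevent dipolar collapse [3]. In an infinite tube at zero temperature, the modulation sets in continuously at intermediate densities and discontinuously at low and high densities [4–6]. Two critical points separate these regimes. Phase coexistence must be allowed for when locating them [7,8], whereas one-dimensional quantum fluctuations barely shift the transition for experimental parameters [9].

Temperature has mostly been included through Bogoliubov theory in the local density approximation (LDA) [10–13]. Sánchez-Baena, Pohl and Maucher [12] solved this theory numerically for the tube. They found that heating moves the boundary to larger scattering lengths, moves the low-density critical point to lower densities, and affects the high-density one less.

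Path integral Monte Carlo calculations go beyond the LDA [14,15]. The one for the tube [15] treats 300 atoms at a single density and identifies modulated states by a threshold on the contrast. It does not locate the critical points.

In this work, we derive the leading temperature dependence of both critical points and of the line joining them. It is governed by the soft roton, which is absent from the homogeneous spectrum used in the LDA. We use the transfer operator of Scalapino, Sears and Ferrell [16], which has also been applied to sextic and higher potentials [17]. We classify the onset by the histogram of the contrast, a diagnostic used experimentally in Ref. [18]. To our knowledge, the resulting phase diagram, the $T^{1/2}$ law and the interface criterion are new.

## II. Finite temperature theory

The tube extends along $x$, the dipoles point along $z$, and we set $k_B=1$. The temperature-dependent extended Gross-Pitaevskii equation of Ref. [12] is the stationarity condition of

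$$
\Omega[\psi]=\int d\mathbf r\left[\frac{\hbar^2|\nabla\psi|^2}{2m}+(U-\mu)n+\frac n2\,V*n+f(n)\right].\tag{1}
$$

Here $n=|\psi|^2$, $U(y,z)$ is the trap, and the interaction has the Fourier transform

$$
\tilde V(\mathbf k)=\frac{4\pi\hbar^2}{m}\left[a+a_{\rm d}\left(\frac{3k_z^2}{k^2}-1\right)\right],
$$

with scattering length $a$ and dipolar length $a_{\rm d}$. The local term obeys $f'=H_{\rm qu}+H_{\rm th}$, where $H_{\rm qu}\propto n^{3/2}$ is the Lee-Huang-Yang correction and

$$
H_{\rm th}=\int\frac{d\mathbf k}{(2\pi)^3}\,\frac{\tilde V\tau_k}{\varepsilon_k\,(e^{\varepsilon_k/T}-1)},\tag{2}
$$

with $\tau_k=\hbar^2k^2/2m$ and $\varepsilon_k^2=\tau_k(\tau_k+2n\tilde V)$. An infrared cutoff keeps $\varepsilon_k$ real and positive.

Let $k_c$ be the roton wave number, $\tau_c=\tau_{k_c}$, and $\bar\rho$ the axial density. In these units, the zero-temperature part of $\Omega/T$ is a dimensionless functional divided by

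$$
t=\frac{T}{\tau_c}\,\frac{k_c}{\bar\rho}.\tag{3}
$$

We expand in $t$ at fixed reduced couplings and fixed $T/\tau_c\gtrsim1$. This is the limit of many atoms per period. Error estimates are given up to logarithms.

We first show that the LDA shifts are $O(t)$. With $\omega_l=2\pi lT$,

$$
\frac1{\varepsilon(e^{\varepsilon/T}-1)}=T\sum_l\frac1{\omega_l^2+\varepsilon^2}-\int\frac{d\omega}{2\pi}\frac1{\omega^2+\varepsilon^2}.
$$

For a positive function decreasing in $|\omega|$, such a sum and integral differ by at most the $l=0$ term. Differentiating Eq. (2) $j\ge1$ times therefore gives

$$
|\partial_n^jH_{\rm th}|\le\frac{j!}{2}\,T\int\frac{d\mathbf k}{(2\pi)^3}\left|\frac{2\tilde V}{\tau_k+2n\tilde V}\right|^{j+1}.\tag{4}
$$

The integral converges and does not depend on $T$. Apart from a constant absorbed in $\mu$, $H_{\rm th}$ is thus a smooth perturbation of relative size $t$. It displaces the boundary and its critical points by $O(t)$.

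To find the larger terms, we drop $H_{\rm th}$ and compute the thermal fluctuations from the zero-temperature functional itself. No ansatz is made for the transverse profile. Let $\psi_0(y,z)>0$ be the unmodulated solution and $n_0=\psi_0^2$. For real $\varphi$,

$$
\begin{aligned}
\Omega[\psi_0+\varphi]-\Omega[\psi_0]&=\langle\varphi,L\varphi\rangle+N(\varphi),\\
L\varphi&=h\varphi+2\psi_0V*(\psi_0\varphi)+2n_0f''(n_0)\varphi .
\end{aligned}\tag{5}
$$

Here $h=-\hbar^2\nabla^2/2m+U-\mu+V*n_0+f'(n_0)$ satisfies $h\psi_0=0$, and $N$ contains the cubic and higher terms.

At axial wave number $k$, let $r(k)$ be the lowest eigenvalue of $L$ and $\chi_k(y,z)$ its real normalized eigenfunction. Near the roton minimum, $r(k_c+q)=r+Kq^2+\dots$ We assume that $K>0$ and that the rest of the spectrum of $L$ is positive and gapped. The soft mode is

$$
\varphi_1=\frac{1}{\sqrt2}\left(Ae^{ikx}+A^*e^{-ikx}\right)\chi_k .
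$$

For constant $A$, we minimize over all other modes order by order. Let $G$ be the inverse of $L$ on periodic functions orthogonal to the soft mode, and let $[\,\cdot\,]_j$ select the order $|A|^j$. The first two corrections are

$$
\varphi_2=-\tfrac12G[N'(\varphi_1)]_2,\qquad \varphi_3=-\tfrac12G[N'(\varphi_1+\varphi_2)]_3 .
$$

The grand potential per length becomes $r(k)|A|^2+u(k)|A|^4+w_0|A|^6+\dots$, with

$$
\begin{aligned}
u(k)|A|^4&=[N(\varphi_1)]_4-\langle\varphi_2,L\varphi_2\rangle,\\
w_0|A|^6&=[N(\varphi_1+\varphi_2)]_6-\langle\varphi_3,L\varphi_3\rangle ,
\end{aligned}\tag{6}
$$

all taken per unit length. The fourth-order correction to $\varphi$ drops out of $w_0$ because $\varphi_2$ is stationary.

Now let $A$ vary slowly, with $k=k_c$. Translations act as $A\to e^{i\vartheta}A$ and reflections as $A(x)\to A^*(-x)$. Up to total derivatives, the leading invariant terms are [19]

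$$
\Omega_A=\int dx\left[K|A'|^2+\lambda|A|^2\,{\rm Im}(A^*A')+r|A|^2+u|A|^4+w_0|A|^6\right].\tag{7}
$$

Matching to plane waves gives $u=u(k_c)$ and $\lambda=u'(k_c)$.

The $\lambda$ term is removed by the nonlinear gauge transformation [20]

$$
B=A\exp\left(\frac{i\lambda}{2K}\int^x|A|^2dx'\right).
$$

It leaves the modulus unchanged and shifts the phase by a functional of the modulus, so its Jacobian is one. Completing the square gives

$$
\Omega_A=\int dx\left[K|B'|^2+r|B|^2+u|B|^4+w|B|^6\right],\qquad w=w_0-\frac{\lambda^2}{4K}.\tag{8}
$$

At $T=0$, the transition is continuous at $r=0$ for $u>0$, and discontinuous at $r=u^2/4w$ for $u<0$. We assume that the critical points $r=u=0$ are ordinary tricritical points: $w>0$, $(r,u)$ are regular coordinates on the $(\mu,a)$ plane, and no distant state has a lower grand potential.

These coefficients refer to fixed $\mu$, as is appropriate for an infinite tube. Fixing the density in each unit cell would replace $u$ by $u+(\partial_\mu r)^2/(2\partial_\mu\rho_0)$, where $\rho_0$ is the axial density of $\psi_0$. That constraint excludes the coexistence discussed in Ref. [7].

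It remains to check that Eq. (7) contains all leading fluctuations.

- *Soft mode.* In reduced units the weight is $e^{-\Omega_A/t}$. All five terms in the exponent are of order one for $A\sim t^{1/4}$, $\partial_x\sim t^{1/2}$, $u\sim t^{1/2}$ and $r\sim t$. Every omitted term has a further factor $|A|^2$ or $\partial_x$ and is smaller by $t^{1/2}$. This includes the dipolar tail, which adds $q^2\ln q$ to the quartic vertex.
- *Gapped modes.* The other modes of $L$ and all nonzero Matsubara frequencies change the coefficients smoothly by $O(t)$. The LDA approximates contributions of this kind. They matter at leading order only in $r$, whose definition includes them from now on.
- *Condensate phase.* The static phase $\theta$ enters only through $\int n|\nabla\theta|^2$. In an infinite tube its axial gradient is an unconstrained Gaussian variable with finite stiffness, so it contributes like a gapped mode. Phase slips are exponentially rare in $1/t$.

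This reduction is an asymptotic expansion by power counting, and we do not claim a mathematical bound on its remainder. The analysis of the histogram of Eq. (8) below involves no further approximation.

The functional integral over $B(x)$ is the path integral of a particle in a plane [16]. For an infinite tube, the grand potential per length is the ground-state energy of

$$
-\frac{T^2}{4K}\nabla_B^2+r|B|^2+u|B|^4+w|B|^6,
$$

and the squared ground state is the probability density of $B(x)$. We introduce

$$
s_T=\left(\frac{T^2}{4Kw}\right)^{1/4},\qquad s=\frac{|A|^2}{s_T},\qquad \alpha=\frac{r}{ws_T^2},\qquad \beta=\frac{u}{ws_T}.\tag{9}
$$

The ground state $\Phi(s)>0$, with energy $ws_T^3E$, then obeys

$$
-4(s\Phi')'+(\alpha s+\beta s^2+s^3)\Phi=E\Phi .\tag{10}
$$

The associated length along the tube is $\xi_T=4Ks_T/T$.

## III. Finite-temperature phase diagram

The transfer operator has a discrete spectrum and a nondegenerate ground state, so $E$ is analytic in $\alpha$ and $\beta$ [21]. As expected in one dimension, the thermodynamic transition is rounded. A sharp boundary must therefore refer to a specified observable.

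We use the local contrast of the axial density. To leading order it is

$$
\mathcal C=\frac{2\sqrt2\,|\langle\psi_0,\chi_{k_c}\rangle|}{\bar\rho}\,|A| .
$$

It is measured by the Fourier component at $k_c$ in a window much longer than a period and much shorter than $\xi_T$. Since $d^2A\propto ds$, the histogram of $\mathcal C^2$ is proportional to $\Phi^2(s)$. The position $s_m$ of its highest peak defines the most probable contrast. This definition needs no threshold.

The phase diagram of $s_m$ is controlled by one function. Let $\Lambda(\beta)$ be the lowest eigenvalue of

$$
D_\beta=-4\left(\frac{d^2}{ds^2}+\frac1s\frac d{ds}\right)+s^2+\beta s,\tag{11}
$$

a radial Schrödinger operator in two dimensions with measure $s\,ds$. It is strictly increasing in $\beta$, equals $4$ at $\beta=0$, and tends to $-\infty$ as $\beta\to-\infty$. It therefore has a unique zero $\beta_*<0$. We will show the following.

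**(a)** For $\beta\ge\beta_*$, the histogram has a single peak for every $\alpha$. Its position $s_m$ is continuous in $\alpha$, and is nonzero exactly when $\alpha<-\Lambda(\beta)$.

**(b)** For $\beta<\beta_*$, there is a value $\alpha_1>-\Lambda(\beta)$ at which the histogram has two peaks of equal height. There $s_m$ jumps from a positive value to zero.

The critical point at finite temperature thus lies exactly at $(\alpha,\beta)=(0,\beta_*)$.

We first locate the line $E=0$. Setting $E=0$ in Eq. (10) and dividing by $s$ gives $D_\beta\Phi=-\alpha\Phi$. The ground state of $D_\beta$ is regular, positive and decaying. It is therefore also the ground state of Eq. (10), with $E=0$, at $\alpha_0=-\Lambda(\beta)$. Since $\partial_\alpha E=\langle s\rangle>0$, the sign of $E$ is that of $\alpha-\alpha_0$. Evaluating Eq. (10) at the origin also gives

$$
\Phi'(0)=-\tfrac14E\,\Phi(0).\tag{12}
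$$

Next we determine the shape of $\Phi$. With $g(s)=s^3+\beta s^2+\alpha s-E$, Eq. (10) integrates to

$$
J(s)\equiv4s\Phi'(s)=\int_0^s g\,\Phi\,ds',\qquad J(0)=J(\infty)=0 .\tag{13}
$$

Hence $g$ must change sign on $s>0$. If its signs are $(-,+)$, then $J<0$ and $\Phi$ decreases strictly. If they are $(+,-,+)$, then $J$ rises, falls through zero once, and returns to zero from below. In that case $\Phi$ has a single maximum, at $s_m>0$. This settles three cases:

1. If $E<0$, then $g(0)>0$, so $g$ has a negative root and at most two positive ones. The signs are $(+,-,+)$.
2. If $E=0$ and $\alpha>0$, then $g=s(s^2+\beta s+\alpha)$ again has the signs $(+,-,+)$.
3. If $E=0$ and $\alpha\le0$, then $g$ has only one positive root, and the signs are $(-,+)$.

To reach $E>0$ we use a Sturm comparison. For ground states $\Phi$ and $\tilde\Phi$ at $\alpha<\tilde\alpha$ and the same $\beta$,

$$
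\left[4s(\Phi\tilde\Phi'-\tilde\Phi\Phi')\right]'=\left[(\tilde\alpha-\alpha)s-(\tilde E-E)\right]\Phi\tilde\Phi .\tag{14}
$$

The right side has the signs $(-,+)$, and the bracket on the left vanishes at both ends. The bracket is therefore negative, so $\tilde\Phi/\Phi$ decreases strictly with $s$.

We also note that $\Phi/\Phi(0)$ and its derivative depend continuously on $\alpha$, uniformly on bounded intervals. All maxima stay in such an interval, because $J<0$ beyond the largest root of $g$.

For $\beta\ge\beta_*$ we have $\alpha_0\le0$. By case 3, $\Phi$ decreases strictly at $\alpha_0$, and by Eq. (14) it does so for all larger $\alpha$. For $\alpha<\alpha_0$, case 1 gives a single peak at $s_m>0$. The maximum is unique for every $\alpha$, so its position is continuous. This proves (a).

For $\beta<\beta_*$ we have $\alpha_0>0$. The continuous function $M(\alpha)=\max_s\Phi(s)/\Phi(0)$ exceeds one for $\alpha\le\alpha_0$, by cases 1 and 2. It equals one for $\alpha\ge\beta^2/3$, where $g$ is increasing. Let $\alpha_1>\alpha_0$ be the smallest value with $M=1$.

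Near $\alpha_1$ we have $E>0$, so Eq. (12) makes $\Phi$ decrease on a fixed interval next to the origin. The highest peak therefore stays away from the origin as $\alpha\uparrow\alpha_1$, and at $\alpha_1$ its height equals $\Phi(0)$. For $\alpha>\alpha_1$, Eq. (14) leaves the origin as the only global maximum. This proves (b).

The constant $\beta_*$ can be enclosed by elementary integrals. The two lowest states of $D_0$ are $e^{-s^2/4}$ and $(1-s^2/2)e^{-s^2/4}$. In this basis, with $b=-\beta\sqrt{\pi/2}$, the operator $D_\beta$ has the matrix

$$
\begin{pmatrix}4-b&b/2\\ b/2&12-7b/4\end{pmatrix}.
$$

Its determinant $48-19b+3b^2/2$ first vanishes at $b=(19-\sqrt{73})/3$. The variational principle then gives $\beta_*>-2.781$.

For the opposite bound we use Temple's inequality [21]. If a trial state has mean energy $\bar D$ and energy variance $v$, and if $d>\bar D$ is a lower bound on the second eigenvalue, then $\Lambda\ge\bar D-v/(d-\bar D)$. Since $s^2+\beta s\ge(s^2-\beta^2)/2$, we may take $d=6\sqrt2-\beta^2/2$.

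On the state $e^{-0.15s^2}$, $D_\beta$ acts as multiplication by $2.4+0.64s^2+\beta s$. The required moments are

$$
\langle s\rangle=\sqrt{5\pi/6},\qquad\langle s^2\rangle=\tfrac{10}3,\qquad\langle s^3\rangle=5\langle s\rangle,\qquad\langle s^4\rangle=\tfrac{200}9 .
$$

At $\beta=-2.73$ they give $0.116<\bar D<0.117$ and $v<0.460$, while $d>4.75$. Thus $\Lambda>0.016$, and

$$
2.73<|\beta_*|<2.781 .\tag{15}
$$

In physical units, the critical point lies at $r=0$ and

$$
u_*(T)=-|\beta_*|\left(\frac{w^3}{4K}\right)^{1/4}T^{1/2}.\tag{16}
$$

It slides along the roton instability line into the region that is first order at $T=0$. With $du/d\mu$ taken along that line,

$$
\mu_*(T)-\mu_*(0)=\frac{u_*(T)}{du/d\mu}+O(t).\tag{17}
$$

This holds at both critical points, so the interval of chemical potentials with a continuous onset widens at both ends. The displacement is of order $t^{1/2}$ and dominates the $O(t)$ displacement of the LDA. It involves only zero-temperature coefficients and no thermal momentum cutoff.

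The mean density follows by differentiating the grand potential:

$$
\bar\rho=\rho_0(\mu)-(\partial_\mu r)\langle|A|^2\rangle+O(t).\tag{18}
$$

At the critical point both terms vary as $T^{1/2}$, so both must be kept when converting Eq. (17) to a density.

Equation (16) can be written without the expansion coefficients. On the zero-temperature first-order line, the potential in Eq. (8) is $w|B|^2(|B|^2-\rho_1)^2$. Here $\rho_1=|u|/2w$ is the number of atoms per length with momenta $\pm\hbar k_c$ in the supersolid. An interface between the two phases costs

$$
\sigma=2\sqrt{Kw}\int_0^{\sqrt{\rho_1}}B(\rho_1-B^2)\,dB=\tfrac12\sqrt{Kw}\,\rho_1^2=\frac{\beta^2}{16}\,T .\tag{19}
$$

The most probable contrast therefore jumps if and only if

$$
\sigma>\eta T,\qquad \eta=\frac{\beta_*^2}{16},\qquad 0.465<\eta<0.484 .\tag{20}
$$

The constant $\eta$ does not depend on the species, the trap, or the form of $f(n)$.

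The dipolar interaction also bounds $\sigma$ in terms of bulk observables. Write $Q=k^2$, and let $R(Q)$ be the expectation value of $L$ at wave number $k$ in the fixed state $\chi_{k_c}$. Then

$$
R(Q)={\rm const}+\frac{\hbar^2Q}{2m}+W(Q),
$$

where $W$ is a positive superposition of the functions $k_z^2/(k_y^2+k_z^2+Q)$. Each of these satisfies $QW''\le-2W'$, and hence so does $W$. Since $R$ touches $r(k)$ from above at its minimum, we have $W'=-\hbar^2/2m$ there, and

$$
K\le2QW''\le\frac{2\hbar^2}{m}.\tag{21}
$$

The squared Bogoliubov energies are the eigenvalues of $h^{1/2}Lh^{1/2}$. At wave number $k_c$ we have $h\ge\tau_c$, because $\psi_0$ is the ground state of $h$. The roton energy $\Delta$ of the coexisting superfluid thus obeys $\Delta^2\ge r\tau_c$. Using $r=w\rho_1^2$ in Eq. (19),

$$
\sigma=\tfrac12\rho_1\sqrt{Kr}\le\frac{\rho_1\Delta}{k_c}.\tag{22}
$$

A weakly first-order transition therefore shows no jump once $\rho_1\Delta/k_c<0.46\,T$.

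We now turn to the line between the critical points, where $u>0$ is of order one. The scales there are $A\sim\partial_x\sim t^{1/3}$ and $r\sim t^{2/3}$, so the $\lambda$ and $w_0$ terms are subleading. We measure $|A|^2$ in units of $(T^2/4Ku)^{1/3}$, and the potential in Eq. (10) becomes $\alpha s+s^2$. The proof of (a) applies with a quadratic $g$. It gives a continuous onset at

$$
r_{\rm on}=-c\left(\frac{u^2}{4K}\right)^{1/3}T^{2/3},\qquad 2.47<c<2.77,\tag{23}
$$

where $c$ is the lowest eigenvalue of $-4(\partial_s^2+s^{-1}\partial_s)+s$. A Gaussian trial state gives $c\le3(\pi/4)^{1/3}$. The positive function $\exp(-s^{3/2}/\sqrt{18})$ has the local energy $s/2+3/\sqrt{2s}$, whose minimum $3(9/16)^{1/3}$ is a lower bound on $c$.

Since $r_{\rm on}<0$, the onset moves into the region that is supersolid at $T=0$. Fixing the density instead of $\mu$ reinforces this. By Eq. (18), the unmodulated solution with the same density has

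$$
r=r_{\rm on}-\frac{(\partial_\mu r)^2}{\partial_\mu\rho_0}\langle|A|^2\rangle ,
$$

where $\partial_\mu\rho_0=2\langle\psi_0,L^{-1}\psi_0\rangle>0$. The added term is nonpositive and also scales as $T^{2/3}$.

This shift is opposite to the one found in Ref. [12], and it dominates for small $t$. At larger $t$ the two compete, so there is no conflict with crystallization by heating [11,14].

Published results indicate the size of the effect. Reference [8] considers $^{164}$Dy with $\omega_\perp=2\pi\times150$ Hz, which is the trap of Ref. [12]. At $\bar\rho=6250\,\mu{\rm m}^{-1}$, beyond the high-density critical point, it reports a period of $2.76\,\mu$m and $\sigma\approx48\hbar\omega_\perp$. At the temperature of 87 nK used in Ref. [12], this corresponds to $t\approx4\times10^{-3}$.

By Eq. (19), $\sigma$ grows quadratically with the distance in $\mu$ from the zero-temperature critical point. The critical point therefore covers a fraction $\sqrt{\eta T/\sigma}$ of the distance to this state. The fraction is about $0.12$ at 10 nK and $0.35$ at 87 nK. These numbers are extrapolations, because the reference state is not weakly modulated. They nevertheless suggest a substantial shift at the critical point that the LDA finds least sensitive to temperature. Near the low-density critical point $t$ is about ten times larger, and at 87 nK we expect the leading order to be only qualitative.

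## IV. Conclusions

We have obtained the leading thermal displacement of the continuous superfluid-supersolid boundary in a tube and of its two critical points. The soft roton moves the boundary by an amount of order $t^{2/3}$ and the critical points by an amount of order $t^{1/2}$, whereas the LDA gives at most order $t$ for either. The onset becomes discontinuous where the interface energy reaches about half the thermal energy, according to Eq. (20).

These results assume ordinary tricritical points at zero temperature, $T\gtrsim\tau_c$, small $t$, and a tube much longer than $\xi_T$. The sharp lines refer to the contrast histogram. Other markers of the crossover depend on the same variables $\alpha$ and $\beta$ but can give other constants.

We have not evaluated the coefficients of Eq. (6) for a specific trap. Doing so requires only a zero-temperature calculation and would fix the prefactors in Eqs. (16) and (23). The criterion (20) can be tested without them, by recording contrast histograms in a long box or ring trap and comparing with the interface energy.
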